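# A sum rule for dynamical tunneling in large spin systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum state can pass between two regular islands of phase space that no classical trajectory connects. In the quantum kicked top, such *dynamical tunneling* has been observed with NMR registers of two and three qubits, and it is slower in the larger register. At large spin $j$ the tunneling amplitude is a sum of many terms that may cancel, so it is not evident how slow the process can become. Here it is proved that, for most parameter values, the transfer between the islands is asymptotically complete and its period is at most $e^{Cj}$. The parameter region includes a neighbourhood of the experimental values $k=3$, $p=\pi/2$, where the phase space is mixed. The exponent obeys an explicit sum rule. When the islands are held at heights $\pm\zeta$ and the kick angle $p$ is varied, the integral of the exponent against $\cos p\,dp$, with any fixed cutoff, is asymptotically at most $\pi\zeta^2$. The proof needs neither weak nonlinearity nor a statistical model of the chaotic sea. We also find the dephasing strength at which the oscillations become overdamped.

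## I. Introduction

For a particle in a symmetric double well, the splitting of the lowest doublet is exponentially small in $1/\hbar$, and it can be bounded from both sides [1,2]. Lower bounds are accessible there because the ground state is positive, so that different tunneling paths cannot cancel.

Dynamical tunneling, in which invariant structures of the classical motion take the place of the barrier [3], has no such positivity. Chaotic states and nonlinear resonances contribute to the splitting with either sign, and it fluctuates over orders of magnitude as a parameter is varied. The theories of these effects rest on random matrices or semiclassical approximations [4,5] and are reviewed in Ref. [6]. Rigorous quasimodes on invariant tori [7] can show that tunneling is slow, but they do not limit how slow it is.

The quantum kicked top (QKT) [8] is a standard setting for the problem. Its tunneling has been studied numerically [9,10], solved exactly for a few qubits [11], and observed in a single atomic spin [12]. Krithika, Santhanam and Mahesh [13] measured it by NMR for $j=1$ and $j=3/2$. They found a longer period and a greater sensitivity to dephasing in the larger system, and left the scaling with size as a question. We know of no proof of an exponential bound on the period at large $j$ in the mixed regime.

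In this work we prove such a bound. The general strategy is due to Fefferman, Shapiro and Weinstein [14], who bounded magnetic double-well splittings from below by continuing them analytically and using their value at a single point (see also Ref. [15]). Their doublet is an isolated ground state. A Floquet doublet is instead crossed by other levels many times as a parameter changes. We overcome this by finding curves in the parameter plane along which the quasienergy of the islands has an extremal slope. When the parameter is made complex, the doublet separates from the other levels, and it can be followed to imaginary time, where positivity is restored. The use of level velocities to control crossings on the real axis goes back to Wegner [16] and was applied to invariant tori by Gomes and Hassell [17].

Section II defines the model and the tunneling period. Section III describes the continuation, Sec. IV gives the results, and Sec. V concludes. The technical estimates are proved in the Appendix.

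## II. Dynamical tunneling in large spins

### A. Kicked top model

Starting the period halfway through the torsion, the Floquet operator is

$$
U=e^{-ikJ_z^2/4j}\,e^{-ipJ_y}\,e^{-ikJ_z^2/4j}. \tag{1}
$$

For $p=\pi/2$ it is unitarily equivalent to the operator of Ref. [13]. We choose the phases of the $J_z$ eigenstates $|m\rangle$ so that $J_y$ has nonnegative entries. Then $U$ is symmetric for the bilinear pairing $(f,g)=\sum_m f_mg_m$, even when $k$ and $p$ are complex. It commutes with the parity $\Pi|m\rangle=|-m\rangle$, whose eigenspaces we call $\mathcal H_\pm$.

Classically, each half torsion turns the unit vector $(X,Y,Z)$ about $z$ by $kZ/2$, and the kick turns it about $y$ by $p$. Fix $0<\zeta<1$ and put $r=\sqrt{1-\zeta^2}$. The points $\mathbf A=(0,r,\zeta)$ and $\mathbf A'=(0,r,-\zeta)$ are fixed when

$$
t\equiv\tan\frac p2=\frac r\zeta\sin a,\qquad a=\frac{k\zeta}2,\qquad |a|<\frac\pi2 . \tag{2}
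$$

Indeed, with $y=r\cos a$, the three steps take $\mathbf A$ to $(-r\sin a,y,\zeta)$, then to $(r\sin a,y,\zeta)$, and back.

As $\zeta$ varies, the curves (2) with $k>0$ cover the region $2\tan(p/2)<k<\pi/\cos(p/2)$ once. The point $(3,\pi/2)$ has $\zeta\approx0.63$. **From now on $\zeta$ is fixed and $p=p(k)$ follows Eq. (2).** Constants $c,C>0$ are independent of $j$.

### B. Tunneling doublet and its period

Let $N=j-\mathbf A\cdot\mathbf J$ and $\xi=(J_z-j\zeta)/\sqrt j$. Multiplying $2\times2$ matrices gives $e^{-iaJ_z}e^{-ipJ_y}e^{-iaJ_z}=e^{-i\chi\mathbf A\cdot\mathbf J}$, where $\tan(\chi/2)=\tan a/\zeta$. With $S=\chi-k\zeta^2/2$ we therefore have, exactly,

$$
W(k)\equiv e^{ijS}U=e^{-ik\xi^2/4}\,e^{i\chi N}\,e^{-ik\xi^2/4}. \tag{3}
$$

In a real eigenbasis $e_0,\dots,e_{2j}$ of $N$, the Holstein–Primakoff representation [18] reads

$$
\xi=\frac r{\sqrt2}\Big(b^\dagger\sqrt{1-\tfrac N{2j}}+\sqrt{1-\tfrac N{2j}}\;b\Big)-\frac{\zeta N}{\sqrt j}. \tag{4}
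$$

To leading order $\xi=rq$, with $q=(b+b^\dagger)/\sqrt2$. This substitution turns Eq. (3) into a Gaussian operator $W_\infty$ on $L^2(\mathbb R)$. Define

$$
\alpha=\frac{\tan a-r^2a}\zeta,\quad \beta=\zeta\cot a+\frac{r^2a}\zeta,\quad \gamma=\sqrt{\alpha\beta},\quad \tan\frac\omega2=\frac\alpha\gamma . \tag{5}
$$

By Mehler's formula, the eigenfunctions and eigenvalues of $W_\infty$ are

$$
h_l=H_l(\sqrt\gamma\,q)\,e^{-\gamma q^2/2},\qquad \lambda_l=e^{i(\omega-\chi)/2+il\omega},\qquad l\ge0, \tag{6}
$$

where $H_l$ are Hermite polynomials. For $k>0$ we have $\gamma>0$ and $0<\omega<\pi$, so the fixed points are elliptic.

For $f\in L^2(\mathbb R)$ with number-state coefficients $f_n$, put $\iota f=\sum_{n\le2j}f_ne_n$ and $\iota_\pm f=(1\pm\Pi)\iota f/\sqrt2$. Since $\langle e_n|\Pi|e_{n'}\rangle\to0$, these maps preserve inner products and pairings as $j\to\infty$.

Let $\phi_{\mathbf A}$ be the normalized packet $\iota h_0$, and let $\phi_{\mathbf A'}=\Pi\phi_{\mathbf A}$. The squared overlap of $\phi_{\mathbf A}$ with the coherent state at $\mathbf A$ tends to $2\sqrt\gamma/(1+\gamma)$, which is about $0.99$ at $(3,\pi/2)$.

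We say that *the doublet exists* if each $\mathcal H_\pm$ contains an eigenstate $\psi_\pm$ of $U$ whose squared overlap with the normalized $\iota_\pm h_0$ is at least $1-j^{-1/2}$. For $j>4$ the two eigenvalues are then unique. Let $\Delta_j\in[0,\pi]$ be the angle between them, and define the period and its exponent by

$$
T_j=2\pi/\Delta_j,\qquad \sigma_j=j^{-1}\ln T_j .
$$

We set $T_j=\infty$ if the doublet does not exist. A finite $T_j$ thus implies complete tunneling: starting from $\phi_{\mathbf A}$, and uniformly in the number $n$ of kicks,

$$
|\langle\phi_{\mathbf A'}|U^n|\phi_{\mathbf A}\rangle|^2=\sin^2\frac{\pi n}{T_j}+o(1),\qquad
\frac{\langle J_z\rangle}j=\zeta\cos\frac{2\pi n}{T_j}+o(1). \tag{7}
$$

## III. Methodology

### A. Extremal slope of the islands

We work with three periods, $M(k)=W(k)^3$, which will allow us to pass $p=\pi/2$. Its generator is

$$
G(k)=i\,M'(k)\,M(k)^{-1}. \tag{8}
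$$

Let $\mathrm{Op}(f)=\frac{2j+1}{4\pi}\int f(\mathbf x)|\mathbf x\rangle\langle\mathbf x|\,d^2\mathbf x$ be the coherent-state quantization [19], which preserves inequalities between real functions. Appendix A shows that $G=j\,\mathrm{Op}(g_k)+O(1)$, where $g_k$ is smooth on the sphere and holomorphic in $k$.

For real $k$, each of the three preceding kicks contributes $\frac14(Z_-^2+Z_+^2)+p'Y-S'$ to $g_k$. Here $Z_\mp$ are the heights before and after that kick. In terms of the coordinates $X,Y$ halfway through the kick,

$$
\tfrac12(Z_-^2+Z_+^2)=(1-Y^2)\cos^2\tfrac p2-X^2\cos p .
$$

Equation (2) and the definition of $\chi$ give

$$
p'=y\cos^2\tfrac p2,\qquad S'=\cos^2\tfrac p2-\tfrac12\zeta^2,\qquad (1-y^2)\cos^2\tfrac p2=\zeta^2 .
$$

Completing the square, we obtain

$$
g_k=-\frac12\sum_{s=1}^3\Big[(Y_s-y)^2\cos^2\frac p2+X_s^2\cos p\Big]. \tag{9}
$$

This identity holds on every orbit, whether regular or chaotic.

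Let $d$ be the distance on the sphere to $\{\mathbf A,\mathbf A'\}$. We call an arc $|k|\le k_1<\pi/\zeta$ *admissible* if $g_k\le-c\,d^2$ along it. By Eq. (9), every arc with $p(k_1)<\pi/2$ is admissible. Appendix A shows that admissible arcs also cover a neighbourhood of the segment $p=\pi/2$, $2<k<\pi$. Fix an admissible arc and write $k=x+i\eta$.

**Lemma 1.** *Let $\mathcal N=1+j\,\mathrm{Op}(d^2)$. There are $\eta_0,c_1,C_1>0$ such that, for $|x|\le k_1$ and $0\le\eta\le\eta_0$,*

$$
\|G\|\le Cj,\qquad \tfrac12(G+G^\dagger)\le C_1-c_1\mathcal N . \tag{10}
$$

*Proof.* The function $g_k$ and its gradient vanish at $\mathbf A,\mathbf A'$ for real $k$, hence for complex $k$. Thus $|g_k-g_x|\le C\eta\,d^2$, and $\mathrm{Re}\,g_k\le-c\,d^2$ for small $\eta$. Now apply $\mathrm{Op}$. ∎

Since $\partial_\eta M=GM$, every vector $\psi$ satisfies

$$
\partial_\eta\|M\psi\|^2\le2\langle M\psi|\,C_1-c_1\mathcal N\,|M\psi\rangle . \tag{11}
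$$

In particular $\|M\|\le e^{C_1\eta}$ in this strip.

### B. Continuation of the doublet

Let $\mathcal D$ be the set of $k$ with $|\mathrm{Re}\,a|<\pi/2$, $\eta>0$ and $|t|<1$. The variable $t$ maps it conformally onto the upper half of the unit disc. Put

$$
\Omega=\mathcal D\cup\{|x|<k_1,\ 0<\eta<\eta_0\},\qquad \Omega^*=\Omega\cup(-k_1,k_1).
$$

**Lemma 2.** *The operator $M$ is bounded on compact subsets of $\Omega^*$, uniformly in $j$. For small $\eta_0$, the functions $\chi,\gamma,\omega$ continue holomorphically to $\Omega$, with $\mathrm{Re}\,\gamma>0$ and $\mathrm{Im}\,\omega>0$.*

This is proved in Appendix B. Since $|\lambda_l|<|\lambda_0|$ in $\Omega$ for $l\ge1$, the doublet is dominant there. The next lemma, proved in Appendices C and D, follows it down to most of the real axis.

**Lemma 3.** *There is a finite set $\mathcal R\subset[-k_1,k_1]$ with the following property. Let $\Omega'\subset\Omega$ be a domain whose closure is compact in $\Omega^*\setminus\mathcal R$ and meets the real axis in a finite union $I$ of intervals. For large $j$ there is a set $I_j\subset I$, with $|I\setminus I_j|=O(1/j)$, such that:*

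*(i) The doublet exists on $I_j$.*

*(ii) Its eigenvalues $\Lambda_\pm$ under $M$ continue to holomorphic eigenvalues on*

$$
\Omega_j=\{k\in\Omega':\ \eta>j^{-6}\ \text{ or }\ \mathrm{dist}(k,I_j)<j^{-5}\}, \tag{12}
$$

*and are continuous up to the real points with $\mathrm{dist}(x,I_j)<j^{-5}$.*

*(iii) At a fixed imaginary $k\in\Omega'\cap\mathcal D$ and for large $j$, the $\Lambda_\pm$ are the largest eigenvalues in $\mathcal H_\pm$. Their eigenvectors approach the normalized $\iota_\pm h_0$.*

### C. Splitting in imaginary time

For $0<\tau<1$, let $k_\tau\in\mathcal D$ be the point with $t=i\tau$. There $k$ and $p$ are imaginary, and $W$ is positive definite with positive entries.

**Lemma 4.** *At $k_\tau$,*

$$
\limsup_{j\to\infty}\frac1j\ln\frac1{\Lambda_+-\Lambda_-}\le2\zeta^2\ln\frac1\tau+\ln^2\tau . \tag{13}
$$

*Proof.* Represent the spin by $2j$ qubits. Up to a scalar, the kick weights each flipped qubit by $\tau$. Hence $W_{mm'}=D_mD_{m'}\,\mathbb E\,\tau^{\mathsf d}$, with $D_m=D_{-m}>0$. Here $\mathsf d$ is the Hamming distance between independent uniform strings of magnetizations $m$ and $m'$, and $\mathbb E\,\mathsf d=j-mm'/j$.

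The variable $\mathsf d$ is a constant minus twice a hypergeometric count $\mathsf h$ with at most $2j$ draws. Hoeffding's bound for sampling without replacement [20] is $\mathbb E\,e^{s(\mathsf h-\mathbb E\mathsf h)}\le e^{js^2/4}$. Together with Jensen's inequality, it gives $\tau^{\mathbb E\mathsf d}\le\mathbb E\,\tau^{\mathsf d}\le\tau^{\mathbb E\mathsf d}e^{j\ln^2\tau}$. For any $\delta>0$ and $m,m'\in\mathcal J=(0,(\zeta+\delta)j]$, it follows that

$$
\frac{W_{m,-m'}}{W_{mm'}}\ge\Theta\equiv\tau^{2j(\zeta+\delta)^2}e^{-j\ln^2\tau}. \tag{14}
$$

Let $\psi$ be the real, normalized top eigenvector in $\mathcal H_-$, and let $\psi_{\mathcal J}$ be its restriction to $\mathcal J$. Lemma 3(iii) gives $\|\psi_{\mathcal J}\|^2\to1/2$. Using the even vector $(|\psi_m|)$ as a trial state,

$$
\begin{aligned}
\Lambda_+^{1/3}-\Lambda_-^{1/3}
&\ge\sum_{m,m'}W_{mm'}\big(|\psi_m\psi_{m'}|-\psi_m\psi_{m'}\big)\\
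&\ge4\sum_{m,m'>0}\min(W_{mm'},W_{m,-m'})\,|\psi_m\psi_{m'}|\\
&\ge4\Theta\,\langle\psi_{\mathcal J}|W|\psi_{\mathcal J}\rangle
\ \ge\ 4\Theta\,\Lambda_-^{1/3}\|\psi_{\mathcal J}\|^4 .
\end{aligned}
$$

The last step uses $W\ge\Lambda_-^{1/3}|\psi\rangle\langle\psi|$. Since $\Lambda_\pm\to\lambda_0^3>0$ (Appendix D), letting $\delta\to0$ proves the claim. ∎

## IV. Results

### 1. Tunneling in mixed phase space

**Theorem 1 (sum rule).** *Fix $0<\zeta<1$ and let $p_\zeta=\min(\pi/2,\,2\arccos\zeta)$. Along the curve (2), for every cutoff $L>0$,*

$$
\boxed{\ \limsup_{j\to\infty}\int_0^{p_\zeta}\min\Big(L,\frac{\ln T_j}j\Big)\cos p\,dp\ \le\ \pi\zeta^2 .\ } \tag{15}
$$

**Theorem 2 (exponential bound).** *There is a bounded open set $\mathcal P$ of parameters $(k,p)$ that contains the region*

$$
0<p<\frac\pi2,\qquad 2\tan\frac p2<k<\frac\pi{\cos(p/2)}
$$

*and the segment $p=\pi/2$, $2<k<\pi$, and has the following property. For every $\varepsilon>0$ there is a $C$ such that, for all large $j$,*

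$$
j^{1/\varepsilon}\le T_j\le e^{Cj} \tag{16}
$$

*on $\mathcal P$, outside a $j$-dependent set of area less than $\varepsilon$.*

For the islands of Ref. [13], $p_\zeta=\pi/2$ and the weight in Eq. (15) is normalized. The bound is then $\pi\zeta^2<1.25$. In this averaged sense, the period grows by less than a factor $1.9$ per qubit.

Both theorems follow from one inequality. Let $\mu_\tau$ be the harmonic measure of $\Omega$ seen from $k_\tau$. We claim that

$$
\limsup_{j\to\infty}\int_{-k_1}^{k_1}\min(L,\sigma_j)\,d\mu_\tau\le2\zeta^2\ln\frac1\tau+\ln^2\tau . \tag{17}
$$

*Proof of Eq. (17).* Take $\Omega'\ni k_\tau$ as in Lemma 3, with piecewise smooth boundary, and a compact set $E$ in the interior of $I$. By Lemma 2, for a large enough constant $C$,

$$
F_j=\frac1j\ln\frac C{|\Lambda_+-\Lambda_-|}
$$

is nonnegative and superharmonic on $\Omega_j$. On $I_j$ we have $|\Lambda_+-\Lambda_-|\le3\Delta_j$, so $\sigma_j\le F_j+O(1/j)$.

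Let $\tilde F_j$ be the bounded harmonic function on $\Omega'$ with boundary data $\min(L,F_j)$ on $E\cap I_j$ and zero elsewhere. We compare the two functions on $\partial\Omega_j$.

- At real points within $j^{-5}$ of $I_j$, continuity of $F_j$ gives $\limsup\tilde F_j\le F_j$.
- At the other points on $\partial\Omega'$, the function $\tilde F_j$ tends to zero.
- The remaining points have height at most $j^{-6}$ and distance at least $j^{-5}$ from $I_j$. The Poisson kernel of the half-plane gives $\tilde F_j\le CL/j$ there.

The minimum principle yields $\tilde F_j(k_\tau)\le F_j(k_\tau)+CL/j$. The set $E\setminus I_j$ has harmonic measure $O(1/j)$. Lemma 4 therefore proves Eq. (17) with $\mu_\tau$ replaced by the harmonic measure of $\Omega'$ on $E$.

Finally, let the closure of $\Omega'$ exhaust $\Omega^*\setminus\mathcal R$, and let $E$ exhaust $(-k_1,k_1)\setminus\mathcal R$. These measures increase to $\mu_\tau$ on the interval. The integrand is at most $L$, so the error vanishes uniformly in $j$. ∎

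*Proof of Theorem 1.* Take $p(k_1)<p_\zeta$. Since $\Omega\supset\mathcal D$, the measure $\mu_\tau$ dominates the harmonic measure of the half-disc, which the method of images gives as

$$
\frac1\pi\Big[\frac\tau{t^2+\tau^2}-\frac\tau{1+\tau^2t^2}\Big]dt
=\frac{\tau(1-\tau^2)(1-t^2)}{\pi(t^2+\tau^2)(1+\tau^2t^2)}\,dt .
$$

Divide Eq. (17) by $\ln(1/\tau)$ and let $\tau\to1$. The right side tends to $2\zeta^2$. The weight on the left tends uniformly to

$$
\frac2\pi\,\frac{1-t^2}{(1+t^2)^2}\,dt=\frac1\pi\cos p\,dp .
$$

Because $W(-x)$ is the complex conjugate of $W(x)$, the function $\sigma_j$ is even. This gives Eq. (15) with upper limit $p(k_1)$. The omitted part of the integral is at most $L[p_\zeta-p(k_1)]$, which can be made arbitrarily small. ∎

*Proof of Theorem 2.* Let $\mathcal P$ be the stated region together with a bounded neighbourhood of the segment that is covered by interiors of admissible arcs. On a compact subinterval of such an arc, $\mu_\tau$ has a density bounded below. By Eq. (17), the length of the subset where $\sigma_j>L$ has upper limit $O(1/L)$ as $j\to\infty$.

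Now integrate over $\zeta$ in the smooth coordinates $(\zeta,k)$. The reverse Fatou lemma and dominated convergence give

$$
\lim_{L\to\infty}\ \limsup_{j\to\infty}\ \mathrm{area}\{(k,p)\in\mathcal P:\sigma_j>L\}=0,
$$

which is the upper bound.

For almost every parameter, $\omega/\pi$ is irrational. Appendix C then supplies quasimodes of every order that approach $\iota_\pm h_0$ and share one approximate eigenvalue. If the doublet exists, both of its eigenvalues agree with this one to every order in $1/j$. This is the lower bound. ∎

### 2. Robustness against dephasing

Suppose that each period also contains the channel $e^{\kappa\mathcal L}$, where $\mathcal L\rho=-\frac12[J_z,[J_z,\rho]]$. It describes a Gaussian random rotation about $z$ of variance $\kappa$. Assume that $T_j$ is finite.

Let $P$ project on the doublet and put $\Sigma=|\psi_+\rangle\langle\psi_-|+|\psi_-\rangle\langle\psi_+|$, with phases chosen so that $\psi_\pm$ overlap positively with $\iota_\pm h_0$. The definition of the doublet and $\|\xi\phi_{\mathbf A}\|\le C$ imply $\|J_zP-j\zeta\Sigma\|\le Cj^{3/4}$. For a state supported on the doublet, replacing $J_z$ by $j\zeta\Sigma$ thus changes $\mathcal L\rho$ by at most $Cj^{7/4}$ in trace norm.

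Both evolutions contract that norm, and the modified one preserves the doublet. Duhamel's formula gives, for the initial state $\phi_{\mathbf A}$,

$$
\frac{\langle J_z\rangle_n}{j\zeta}=
\left[\begin{pmatrix}\cos\Delta_j&\sin\Delta_j\\-e^{-\Gamma}\sin\Delta_j&e^{-\Gamma}\cos\Delta_j\end{pmatrix}^{n}\right]_{11}
+O\!\big((1+n\Gamma)j^{-1/4}\big),\qquad \Gamma=2\kappa j^2\zeta^2 . \tag{18}
$$

When $\Gamma/\Delta_j$ stays bounded, the error vanishes over any fixed number of tunneling periods. The matrix has nonreal eigenvalues exactly when $\tanh(\Gamma/2)<\sin\Delta_j$. For small $\Delta_j$, the oscillations therefore become overdamped at

$$
\kappa_c\simeq\frac{2\pi}{j^2\zeta^2\,T_j}. \tag{19}
$$

By Theorem 2, for most parameters this threshold falls faster than any power of $j$, but no faster than exponentially.

## V. Conclusions

We have shown that the tunneling observed with two and three qubits persists at large spin. For most parameters it is asymptotically complete, and its period is at most exponential in the number of qubits. The mean exponent is bounded by the position of the islands alone. The chaotic sea never has to be described, because Eq. (9) holds on all orbits.

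The statements are asymptotic and hold in measure. They do not fix the period at a prescribed point such as $(3,\pi/2)$, and exceptional parameters are to be expected, since destruction of tunneling at special values has been reported [10]. We have not proved an exponential lower bound on the period, and we do not claim that $\pi\zeta^2$ is optimal. It would be interesting to extend the method to excited doublets, where the positivity argument of Lemma 4 is unavailable.

## Appendix

### A. The generator, and admissibility at $p=\pi/2$

Differentiating $|\mathbf x\rangle\langle\mathbf x|=[(1+\mathbf x\cdot\boldsymbol\sigma)/2]^{\otimes2j}$ shows that $J_i|\mathbf x\rangle\langle\mathbf x|=(jx_i+\mathcal V_i)|\mathbf x\rangle\langle\mathbf x|$. Here $\mathcal V_i$ is a smooth complex vector field independent of $j$. Integration by parts gives

$$
\|j^{-1}J_i\,\mathrm{Op}(f)-\mathrm{Op}(x_if)\|\le C\|f\|_{C^1}/j .
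$$

A product of $n$ factors $J_i/j$ hence differs by $O(n^2/j)$ from the quantization of the corresponding monomial.

Consider noncommutative power series in $\mathbf J/j$ and $1/j$ with infinite radius of absolute convergence. Conjugation by a complex rotation preserves this class. So does conjugation by a complex torsion, because

$$
e^{-ikJ_z^2/4j}J_\pm e^{ikJ_z^2/4j}=J_\pm\,e^{-ik(1\pm2J_z)/4j}.
$$

By the product rule, $G/j$ is a sum of such conjugates of $J_z^2/4j^2$ and $p'J_y/j$, minus $3S'$. Summing the monomial estimates gives $G=j\,\mathrm{Op}(g_k)+O(1)$, locally uniformly in $k$. For real $k$ the substitutions reduce at leading order to the inverse classical steps, as used in Eq. (9).

Now let $p=\pi/2$ and $2<k<\pi$. By Eq. (9), $g_k\le0$, with equality only if $Y=y$ at three consecutive kicks. Let $z_0,\dots,z_3$ be the successive heights on such an orbit. Kick $s$ takes $(-z_s,y,z_{s-1})$ to $(z_{s-1},y,z_s)$, so $z_{s-1}^2+z_s^2=2\zeta^2$. The torsions between the kicks require

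$$
\arctan\frac{z_{s-1}}y+\arctan\frac{z_{s+1}}y=kz_s,\qquad s=1,2 .
$$

No multiple of $2\pi$ appears, since both sides lie in $(-\pi,\pi)$.

We have $|z_2|=|z_0|$ and $|z_3|=|z_1|$. If $z_2=-z_0$, then $z_1=z_3=0$ and hence $z_2=0$, which is impossible. The case $z_3=-z_1$ is excluded in the same way. Thus the increasing map $z\mapsto(2/k)\arctan(z/y)$ exchanges $z_0$ and $z_1$. This forces $z_0=z_1=\pm\zeta$, so $g_k$ vanishes only at $\mathbf A$ and $\mathbf A'$.

At these points the differentials $dY_1$ and $dY_2$ are independent, because the elliptic linearized map has no real eigendirection. Both maxima are therefore nondegenerate. Since $g_k$ and its gradient vanish at the fixed points for all parameters, the inequality $g_k\le-c\,d^2$ persists for nearby $(\zeta,k)$.

### B. Bounds in the half-disc

We prove Lemma 2. The strip is covered by Eq. (11), so let $k\in\mathcal D$. There $\chi'=1/(1+t^2)$ is holomorphic, and $\mathrm{Im}\,\chi>0$ because $\mathrm{Im}\tan a>0$.

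The real parts of the torsions are unitary. For their imaginary parts we use

$$
e^{\eta J_z^2/4j}=\sqrt{\frac j{\pi\eta}}\int e^{-js^2/\eta+sJ_z}\,ds .
$$

A matrix $\mathsf g\in SL(2,\mathbb C)$ has norm $\exp[j\,\mathrm{arcosh}(\frac12\mathrm{tr}\,\mathsf g^\dagger\mathsf g)]$ in the spin-$j$ representation. Let $u,v$ be the sum and difference of the two integration variables. Then

$$
\|U\|\le\frac j{2\pi\eta}\iint e^{j\Phi}\,du\,dv,\qquad
\Phi=-\frac{u^2+v^2}{2\eta}+\mathrm{arcosh}(w_1\cosh u+w_2\cosh v),
$$

where $w_1=|\cos(p/2)|^2$ and $w_2=|\sin(p/2)|^2$.

The condition $|t|<1$ means $w_2<w_1$. At fixed $u^2+v^2$, the maximum is therefore attained only at $v=0$. Put $\mathcal E(u)=\mathrm{arcosh}(w_1\cosh u+w_2)$. For $u>0$,

$$
(\ln\mathcal E')'=\coth u-\frac{w_1\sinh u\cosh\mathcal E}{\sinh^2\mathcal E}
\le\coth u-\frac{\sinh u}{\cosh u+1}=\frac1{\sinh u}<\frac1u .
$$

Hence $\mathcal E'(u)/u$ has a negative derivative. At $u=\eta\zeta$, Eq. (2) gives

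$$
\frac{\sinh^2\mathcal E}{w_1^2}=\sinh^2u+2|t|^2\cosh u-2\,\mathrm{Re}\,t^2=\frac{\sinh^2u}{\zeta^2},
$$

so that $\mathcal E'=\zeta=u/\eta$.

The only maxima of $\Phi$ are thus $(\pm\eta\zeta,0)$. They are nondegenerate, since there $\Phi_{uu}<0$, $\Phi_{uv}=0$ and $\eta\Phi_{vv}=-1+(w_2/w_1)\,u/\sinh u<0$. At $(\eta\zeta,0)$ the matrix in the integrand has the same norm as $e^{-i\chi\mathbf A\cdot\mathbf J}$. Therefore $\max\Phi=\mathrm{Im}\,\chi-\eta\zeta^2/2=\mathrm{Im}\,S$. Laplace's estimate now gives $\|W\|\le C$, locally uniformly in $\mathcal D$.

Next write $a_2=\mathrm{Im}\,a$. In $\mathcal D$ we have $|\sin a|^2<\zeta^2/r^2$, and so $|\cos a|^2<1/r^2$. Hence

$$
\mathrm{Im}\tan a=\frac{\sinh2a_2}{2|\cos a|^2}>r^2a_2,\qquad
-\mathrm{Im}\cot a=\frac{\sinh2a_2}{2|\sin a|^2}>\frac{r^2a_2}{\zeta^2}.
$$

Thus $\mathrm{Im}\,\alpha>0>\mathrm{Im}\,\beta$. With principal roots, $\gamma=\sqrt\alpha\sqrt\beta$ has positive real part, and $\tan(\omega/2)=\sqrt\alpha/\sqrt\beta$ has positive imaginary part. The latter never equals $i$, since $\alpha+\beta=2/\sin\chi\ne0$. So $\omega$ is holomorphic with $\mathrm{Im}\,\omega>0$.

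For the thin strip, it suffices that $\gamma>0$ and $\omega'>0$ on the real arc. For $a>0$ this holds because $\alpha/a$ is positive and increasing, while $\beta/a$ is positive with a negative derivative. Negative $a$ follows by symmetry, and $\gamma=\omega'=\zeta$ at $a=0$. ∎

### C. Wave packets and compactness

We use the two-constants theorem [21]. If a holomorphic vector function has norm at most $C$ on a domain and at most $\epsilon$ on part of its boundary, then its norm is at most $C^{1-w}\epsilon^w$, where $w$ is the harmonic measure of that part.

*Quasimodes.* On Schwartz functions, Eq. (4) has an asymptotic expansion in $j^{-1/2}$ whose coefficients are polynomials in $b,b^\dagger$. For real $k$ the factors in Eq. (3) are unitary, so iterating Duhamel's formula gives

$$
W\iota f=\iota\,W_\infty\Big(1+\sum_{s=1}^{n-1}j^{-s/2}Q_s(k)\Big)f+O(j^{-n/2}).
$$

The $Q_s$ are polynomials in $b,b^\dagger$ with coefficients analytic in $k$. The same formula holds for $\iota_\pm$, since $W$ commutes with $\Pi$. Its leading order, Lemma 2 and the two-constants theorem imply

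$$
\|(M-\lambda_l^3)\,\iota_\pm h_l\|\to0 \tag{20}
$$

uniformly on compact subsets of $\Omega^*$. The $h_l$ are complete at every such $k$, because $\mathrm{Re}\,\gamma>0$.

Each $Q_s$ maps finite combinations of the $h_l$ to finite combinations. Rayleigh–Schrödinger theory for $h_0$, to any fixed order, thus involves only finitely many divisors $1-e^{il\omega}$. Where these do not vanish, it yields quasimodes of that order with the same approximate eigenvalue in both parity sectors.

In particular, let $I$ be a compact union of intervals that avoids a certain finite set. There are $z=\lambda_0^3+O(j^{-1/2})$ and $\varphi_\pm=\iota_\pm h_0+O(j^{-1/2})$, holomorphic in a fixed neighbourhood of $I$, such that

$$
\|(M-z)\varphi_\pm\|=
\begin{cases}O(j^{-14}),&\eta=0,\\ O(j^{-7}),&\eta>0 .\end{cases} \tag{21}
$$

The second line follows from the first by the two-constants theorem, after shrinking the neighbourhood so that $w\ge1/2$.

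*Compactness.* Say that $\psi_j\in\mathcal H_\pm$ converges to $f$ if $\|\psi_j-\iota_\pm f\|\to0$. Let $P_R$ project on the span of $(1\pm\Pi)e_n$, $n<R$. For each $R$ and all large $j$,

$$
\|(1-P_R)\psi\|^2\le CR^{-1/2}\langle\psi|\mathcal N|\psi\rangle,\qquad\psi\in\mathcal H_\pm . \tag{22}
$$

To see this, take the cap of radius $R^{1/4}j^{-1/2}$ about $\mathbf A$. The quantization of its indicator is diagonal in the $e_n$. Its entries are binomial tail probabilities, which decrease with $n$ and sum to at most $C\sqrt R$. Those with $n\ge R$ are thus at most $CR^{-1/2}$. Outside this cap and its mirror image, $1\le R^{-1/2}jd^2$. Adding the three contributions to $\mathrm{Op}(1)=1$ gives Eq. (22).

We need two consequences.

**(a)** *If $k_j$ stays in a compact subset of $\Omega$ and $\psi_j\in\mathcal H_\pm$ is bounded, then $M(k_j)\psi_j$ has a convergent subsequence.*

By Eqs. (11) and (22), the integral of $\|(1-P_R)M\psi\|^2$ over the strip is at most $CR^{-1/2}\|\psi\|^2$. The mean value inequality gives the same bound pointwise on a fixed disc in the strip. By Lemma 2 and the two-constants theorem, $\|(1-P_R)M\|\le CR^{-c}$ on any compact subset of $\Omega$, for all large $j$. This proves (a).

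**(b)** *For each $C_0$ there is an $l_0$ with the following property. If $\|\psi_j\|\to1$, and $(\iota_\pm h_l(x),\psi_j)\to0$ for all $l\le l_0$ at some $x\in[-k_1,k_1]$, then $\langle\psi_j|\mathcal N|\psi_j\rangle>C_0$ for all large $j$.*

Otherwise Eq. (22) makes a subsequence converge to a unit vector $f$ with $\sum_{n\ge R}|f_n|^2\le CC_0R^{-1/2}$ for all $R$. Such pairs $(x,f)$ form a compact set. By completeness, there is an $l_0$ such that every pair has $(h_l(x),f)\ne0$ for some $l\le l_0$. This is a contradiction.

### D. Isolation of the doublet

We prove Lemma 3, working in one parity sector. Put

$$
B=1+\max_{|x|\le k_1}|(\lambda_0^3)'|,\qquad C_0=(C_1+B+1)/c_1,
$$

and take $l_0$ from (b). Let $\mathcal R$ consist of the points excluded in Eq. (21) and those where $e^{3il\omega}=1$ for some $1\le l\le l_0$. It is finite because $\omega$ is strictly increasing.

*Above the real axis.* Near $I$, use the quasimode $(z,\varphi)$ of Eq. (21). On the rest of $\Omega'$, where $\eta$ is bounded below, use $(\lambda_0^3,\iota_\pm h_0)$. In both cases $\|(M-z)\varphi\|=o(\eta)$, uniformly for $\eta\ge j^{-6}$. We claim that for these $k$ and large $j$,

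$$
\|(M-z)\psi\|\ge c\,\eta\|\psi\|\qquad\text{whenever }(\varphi,\psi)=0 . \tag{23}
$$

Suppose instead that $k_j\to k_*$ and that unit vectors $\psi_j$ satisfy the constraint and $\|(M-z)\psi_j\|=o(\eta_j)$. Symmetry of $M$ and Eq. (20) give

$$
(\lambda_l^3-z)\,(\iota_\pm h_l,\psi_j)\to0 . \tag{24}
$$

So $(\iota_\pm h_l,\psi_j)\to0$ whenever $e^{3il\omega(k_*)}\ne1$. The constraint gives the same for $l=0$.

If $k_*\in\Omega$, this covers every $l$. By (a), a subsequence of $\psi_j=z^{-1}M\psi_j+o(1)$ converges to a unit vector, which contradicts completeness.

If $k_*$ is real, it covers $l\le l_0$. Moreover $\|M\psi_j\|\ge|z|-o(\eta_j)\ge1-B\eta_j$. Integrating Eq. (11), we find $s_j\in[0,\eta_j]$ such that $\psi_j'=M(x_j+is_j)\psi_j$ satisfies $\langle\psi'_j|\mathcal N|\psi'_j\rangle\le C_0$ and $\|\psi_j'\|\to1$. By symmetry and Eq. (20), $(\iota_\pm h_l,\psi_j')\to0$ for $l\le l_0$. This contradicts (b) and proves Eq. (23).

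Since $(\varphi,\varphi)\to\sqrt{\pi/\gamma}\ne0$, the projector $Q=1-\varphi(\varphi,\cdot)/(\varphi,\varphi)$ is bounded, and

$$
M=z(1-Q)+QMQ+o(\eta).
$$

By Eq. (23), the main term has resolvent $O(1/\delta\eta)$ on the circle of radius $\delta\eta$ about $z$, for each small fixed $\delta$. Its only eigenvalue inside is the simple eigenvalue $z$. Hence $M$ has exactly one eigenvalue inside, and it equals $z+o(\eta)$. Being simple, it is holomorphic. Uniqueness makes the two choices of quasimode agree where both apply.

At imaginary $k\in\mathcal D$, the largest eigenvalue is at least $\lambda_0^3-o(1)$. By (a) its eigenvectors have convergent subsequences. Pairing them with $\iota_\pm h_l$ as in Eq. (24), and using $|\lambda_l|<\lambda_0$ for $l\ge1$, shows that every limit is proportional to $h_0$ and that the eigenvalue tends to $\lambda_0^3$. This proves (iii).

*On the real axis.* The analytic unitary family $M(x)$ has analytic eigenvalues $e^{-i\theta_\nu(x)}$ and orthonormal eigenvectors [22], and $\theta_\nu'$ is the corresponding expectation of $G$. Let $\theta_*=-\arg z$. Let $\mathsf P(x)$ project on the eigenvectors with $\theta_\nu$ within $j^{-3}$ of $\theta_*$ modulo $2\pi$, and let $n(x)$ be its rank.

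By Eq. (21), $\mathsf P\varphi=\varphi+O(j^{-11})$, so $n(x)\ge1$. The residual $(M-z)\varphi$ is $O(j^{-14})$ and its second derivative is $O(j^2)$. Its first derivative is therefore $O(j^{-6})$. Taking the inner product of this derivative with $\varphi$ shows that $G-\theta_*'$ has expectation $O(j^{-6})$ in $\varphi$, and hence also in $\mathsf P\varphi$.

A unit vector in the range of $\mathsf P$ that is orthogonal to $\mathsf P\varphi$ is orthogonal to $\varphi$ and satisfies Eq. (24). By (b) it has $\langle\mathcal N\rangle>C_0$ for large $j$, uniformly in $x\in I$. Equation (10) then gives $\langle G\rangle-\theta_*'\le-1$. Thus

$$
\mathrm{tr}\,[\mathsf P\,(G-\theta_*')]\le-(n(x)-1)+O(j^{-6}).
$$

The left side is almost everywhere the derivative of $\sum_\nu K(\theta_\nu-\theta_*)$, where $K'$ is the indicator of $[-j^{-3},j^{-3}]+2\pi\mathbb Z$. There are $O(j)$ branches, and each phase changes by $O(j)$. The sum therefore changes by $O(1/j)$ across each interval of $I$, and

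$$
\int_I(n(x)-1)\,dx=O(1/j).
$$

Let $I_j$ be the set where $n(x)=1$ in both sectors. There $\mathsf P\varphi$ is a simple eigenvector of $M$, and hence an eigenvector of $U$. After normalization, its squared overlap with $\iota_\pm h_0$ is $1-O(1/j)$. This proves (i).

For $x\in I_j$, $\eta\ge0$ and $|k-x|<j^{-5}$, we have $\|M(k)-M(x)\|=O(j^{-4})$. The isolated eigenvalue of the unitary $M(x)$ thus continues over this half-disc as the only eigenvalue within $j^{-3}/4$ of $z(x)$. By uniqueness it agrees with the continuations from overlapping half-discs, and with the eigenvalue found above for $\eta>j^{-6}$. This proves (ii). ∎
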